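# Optimal Kernels for $q$-Coloring: The Logarithm Is Necessary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haviv and Rabinovich showed that $q$-Coloring, parameterized by the number $k$ of vertices whose removal leaves a disjoint union of edges and isolated vertices, has a kernel with $O(k^{2q-3})$ vertices and $O(k^{2q-3}\log k)$ bits. We reduce the number of vertices to $O(k^{q-1})$ at the same bit-size. We also prove that this bit-size is optimal up to a constant factor, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. More generally, under the same assumption the optimal bit-size is $\Theta(k^{t(q-2)+1}\log k)$ for deletion to components with at most $t$ vertices, and $\Theta(k^{q^{h-1}(q-2)+1}\log k)$ for deletion to treedepth at most $h$. The lower bounds use a collision argument that avoids the usual loss of $k^\varepsilon$. The same argument shows that $r$-SAT, for $r\ge3$, cannot be compressed to $o(n^r)$ bits.

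## 1. Introduction

Fix $q\ge3$. For a graph class $\mathcal G$, the problem $\mathrm{Col}_q(\mathcal G)$, also called $q$-Coloring on $\mathcal G+k\mathrm v$ graphs, is the following. The input is a graph $G$ and a set $X\subseteq V(G)$, the *modulator*, with $G-X\in\mathcal G$. The question is whether $G$ is $q$-colorable. The parameter is $k=|X|$.

A *compression* of size $f(k)$ is a deterministic polynomial-time map from instances to strings of at most $f(k)$ bits, under which a yes-instance and a no-instance never have the same image. A *kernel* is a compression that outputs an equivalent instance of the same problem. As in [6], the parameter of the output is bounded by the kernel size and may exceed $k$. Logarithms are binary, and hidden constants may depend on $q$ and $\mathcal G$.

We consider two families of classes.

- $\mathcal C_t$ is the class of graphs whose components have at most $t$ vertices.
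- $\mathcal D_h$ is the class of graphs of treedepth at most $h$. That is, $\mathcal D_1$ consists of the edgeless graphs, and a graph is in $\mathcal D_h$ if each of its components has a vertex whose deletion from that component leaves a graph in $\mathcal D_{h-1}$.

### Previous results

All lower bounds in this list assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, and $\varepsilon>0$ is arbitrary.

- The class $\mathcal C_1=\mathcal D_1$ gives the vertex cover parameterization. There is a kernel with $O(k^{q-1})$ vertices and $O(k^{q-1}\log k)$ bits, and none with $O(k^{q-1-\varepsilon})$ bits (Jansen and Kratsch [8], Jansen and Pieterse [9]).
- For $\mathcal C_2$, Schalken [12] excluded kernels with $O(k^{2q-3-\varepsilon})$ bits. A kernel with $O(k^{2q-3})$ vertices and $O(k^{2q-3}\log k)$ bits was given by Schalken for $q\in\{3,4\}$, and by Haviv and Rabinovich [6] for all $q$.
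- Haviv [4] subsequently determined the optimal size, up to a factor $k^{o(1)}$, for disjoint unions of cliques of size at most $t$. For $t=2$ this recovers the preceding bounds. Disjoint unions of split graphs are treated in [5].
- For $\mathcal C_t$, a general theorem of [8] gives a kernel with $O(k^{qt})$ vertices. To our knowledge, the optimal exponent was not known for $\mathcal C_t$ with $t\ge3$ or for $\mathcal D_h$ with $h\ge2$.

### New results

For the problem studied in [6], we improve the vertex bound and close the gap in the bit-size.

**Theorem 1.** For every $q\ge3$, $\mathrm{Col}_q(\mathcal C_2)$ has a kernel with $O(k^{q-1})$ vertices, $O(k^{2q-3})$ edges and $O(k^{2q-3}\log k)$ bits. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, it has no kernel with $o(k^{2q-3})$ edges and no compression of size $o(k^{2q-3}\log k)$.

This is the case $\mathcal G=\mathcal C_2$ of the next two theorems. For $t,h\ge1$, put
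$$d(\mathcal C_t)=t(q-2)+1,\qquad d(\mathcal D_h)=q^{h-1}(q-2)+1 .$$

**Theorem 2.** Let $\mathcal G$ be $\mathcal C_t$ or $\mathcal D_h$, and let $d=d(\mathcal G)$.

(a) $\mathrm{Col}_q(\mathcal G)$ has a kernel with $O(k^d)$ vertices and edges. It outputs a subgraph of $G$ with the same modulator.

(b) If $\mathcal G=\mathcal C_t$, there is also a kernel with $O(k^{\lceil(d+1)/2\rceil})$ vertices and $O(k^d)$ edges. This kernel enlarges the modulator.

Both kernels have $O(k^d\log k)$ bits.

**Theorem 3.** Let $\mathcal G$ be $\mathcal C_t$ or $\mathcal D_h$, and let $d=d(\mathcal G)$. There is a constant $c>0$ such that, if $\mathrm{Col}_q(\mathcal G)$ has a compression of size at most $c\,k^d\log k$ for all large $k$, then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. This holds even when $G-X$ is required to be a forest.

A graph with $o(k^d)$ edges can be written in $o(k^d\log k)$ bits once its isolated vertices are discarded. Hence Theorem 3 also shows that the edge bounds in Theorem 2 are optimal.

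Our method also sharpens the theorem of Dell and van Melkebeek [2], which excludes compressions of size $O(n^{r-\varepsilon})$ for $r$-SAT. Here clauses have at most $r$ literals and $n$ is the number of variables. The characteristic vector of the clause set is a compression of size $O(n^r)$.

**Theorem 4.** For every $r\ge3$, $r$-SAT has no compression of size $o(n^r)$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

### Methods and credit

The kernels use the method of Jansen and Pieterse [9, 10]: express the constraints by low-degree polynomials and keep a basis. For $\mathcal C_t$ we apply the determinant and "missing color" construction of [6] recursively. Treedepth needs a different elimination step (Lemma 6).

The lower bounds rest on Lemma 8. Its proof combines the covering strategy of Fortnow and Santhanam [3] with an idea from the theory of membership comparable sets [1, 11]: the ability to exclude one membership pattern for every tuple of inputs yields useful advice. The logarithmic factor comes from Lemma 9, which stores a table of $\Theta(k^d\log k)$ bits so that $O(k)$ variables suffice to read an entry.

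## 2. Low-degree certificates

We work over $\mathbb F_2$, and $[E]$ denotes the indicator of a statement $E$. For a finite set $Y$, the *monomials*
$$\prod_{v\in S}[\varphi(v)=c_v]\qquad(S\subseteq Y,\ 1\le c_v\le q-1)$$
form a basis of the space of functions $P:[q]^Y\to\mathbb F_2$. The *degree* of $P$ is the largest $|S|$ in its expansion. The *arity* of $P$ is the number of elements of $Y$ on which it depends. The degree is at most the arity, and $\deg(PQ)\le\deg P+\deg Q$.

We need two observations.

**Separating a vertex.** Let $P$ have degree at most $D$ on $[q]^{Y\cup\{v\}}$. Write $P(\varphi,b)$ for its value when $Y$ is colored by $\varphi$ and $v$ by $b$. Grouping monomials gives
$$P(\varphi,b)=Q_0(\varphi)+\sum_{c=1}^{q-1}[b=c]\,Q_c(\varphi),\tag{1}$$
where $\deg Q_0\le D$ and $\deg Q_c\le D-1$ for $c\ge1$. These functions depend only on vertices on which $P$ depends. In particular, $P(\cdot,b)-P(\cdot,b')$ has degree at most $D-1$.

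**Detecting distinct colors.** Suppose $\varphi^*$ gives $z_1,\dots,z_r\in Y$ distinct colors $c_1,\dots,c_r$. Let $\Delta(\varphi)$ be the determinant of the $r\times r$ matrix whose $i$th row is
$$\bigl(1,\ [\varphi(z_i)=c_2],\ \dots,\ [\varphi(z_i)=c_r]\bigr).\tag{2}$$
Then $\deg\Delta\le r-1$ and $\Delta(\varphi^*)=1$. Also, $\Delta(\varphi)=0$ whenever two of the $z_i$ have the same color under $\varphi$.

Now let $G$ be a graph, $Y\subseteq V(G)$ and $F\subseteq E(G)$. A map $\varphi:Y\to[q]$ *extends over $F$* if it has an extension to $V(G)$ in which no edge of $F$ is monochromatic. It is *bad* if it does not extend over the set of all edges with at least one end outside $Y$.

A pair $(F,P)$, with $P:[q]^Y\to\mathbb F_2$, is *valid* if $P(\varphi)=0$ for every $\varphi$ that extends over $F$. It is a *certificate* for $\varphi^*$ if it is valid and $P(\varphi^*)=1$. Its degree and arity are those of $P$.

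A bad map is already bad in $G[Y\cup C]$ for some component $C$ of $G-Y$, and a certificate in that subgraph is a certificate in $G$. So certificates can be found within a single component.

**Lemma 5.** If $G-Y$ has $t$ vertices, then every bad map $\varphi^*$ has a certificate $(F,P)$ of degree at most $t(q-2)+1$ and arity at most $t(q-2)+2$, with $|F|\le qt^2$.

*Proof.* We use induction on $t$. For $t=0$ there are no bad maps. For $v\notin Y$, let $\Lambda(v)$ be the set of colors that $\varphi^*$ does not use on the neighbors of $v$ in $Y$.

*Case 1: some $\Lambda(v)$ is empty.* Choose neighbors $z_1,\dots,z_q\in Y$ of $v$ with distinct colors. Take $F=\{vz_1,\dots,vz_q\}$ and let $P$ be the determinant $\Delta$ from (2).

*Case 2: $|\Lambda(v)|\ge2$ for all $v\notin Y$.* For each $v\notin Y$ and each $c\notin\Lambda(v)$, choose an edge from $v$ to a vertex of $Y$ of color $c$. Let $F$ consist of these edges and the edges of $G-Y$. Let $S$ be the set of ends in $Y$ of the chosen edges, so $|S|\le t(q-2)$. Take $P(\varphi)=[\varphi|_S=\varphi^*|_S]$.

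If a map with $P(\varphi)=1$ extended over $F$, then $G-Y$ would have a proper coloring from the lists $\Lambda$. This is impossible because $\varphi^*$ is bad.

*Case 3: $\Lambda(v)=\{a\}$ for some $v$.* The map $(\varphi^*,a)$ on $Y\cup\{v\}$ is bad. Let $(F',P')$ be its certificate, given by induction. If $P'$ does not depend on $v$, this is also a certificate for $\varphi^*$. So assume that it does.

Choose neighbors $z_1,\dots,z_{q-1}\in Y$ of $v$ with distinct colors under $\varphi^*$, and let $\Delta$ be their determinant (2). Expand $P'$ as in (1), and put
$$Q(\varphi)=Q_0(\varphi)+\sum_{c=1}^{q-1}\Bigl(1-\sum_{i=1}^{q-1}[\varphi(z_i)=c]\Bigr)Q_c(\varphi).$$
If $\varphi$ gives the $z_i$ distinct colors and $b$ is the one remaining color, then $Q(\varphi)=P'(\varphi,b)$.

Take $P=\Delta Q$ and $F=F'\cup\{vz_1,\dots,vz_{q-1}\}$. Then $P(\varphi^*)=1$. Suppose $\varphi$ extends over $F$. If two of the $z_i$ have the same color, then $\Delta(\varphi)=0$. Otherwise the extension gives $v$ the remaining color $b$, so $Q(\varphi)=P'(\varphi,b)=0$. Thus $(F,P)$ is a certificate.

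Finally, $\deg P\le\deg P'+q-2$. The arity also grows by at most $q-2$, since $v$ is replaced by $q-1$ vertices. The edge count is at most $q(t-1)^2+q-1\le qt^2$. ∎

**Lemma 6.** Let $D_h=q^{h-1}(q-2)$. If $G-Y\in\mathcal D_h$, then every bad map $\varphi^*$ has a certificate $(F,P)$ of degree at most $D_h+1$ and arity at most $2D_h+1$, with $|F|\le q^h$.

*Proof.* We use induction on $h$ and may assume that $G-Y$ is connected. For $h=1$, apply Lemma 5 with $t=1$, noting that $q\le2(q-2)+1$.

Let $h\ge2$ and $D=D_{h-1}\ge1$. Choose $v\notin Y$ with $G-Y-v\in\mathcal D_{h-1}$. For each $c\in[q]$, the map $(\varphi^*,c)$ on $Y\cup\{v\}$ has a certificate $(F_c,P_c)$ of degree at most $D+1$ and arity at most $2D+1$, with $|F_c|\le q^{h-1}$. Indeed, if $v$ has a neighbor $z\in Y$ with $\varphi^*(z)=c$, take $F_c=\{vz\}$ and $P_c(\varphi,b)=[\varphi(z)=b]$. Otherwise $(\varphi^*,c)$ is bad, and induction applies.

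If some $P_c$ does not depend on $v$, then $(F_c,P_c)$ is a certificate for $\varphi^*$ and we are done. So assume that each $P_c$ depends on $v$ and on a set $S_c\subseteq Y$ with $|S_c|\le2D$. Define
$$\mu_c(\varphi)=[\varphi|_{S_c}=\varphi^*|_{S_c}],\qquad Z_c=\{b\in[q]:P_c(\varphi^*,b)=1\}.$$
Note that $c\in Z_c$.

Start with $R=[q]$ and $J=\emptyset$. While some $c\in R$ has $|Z_c\cap R|\ge2$, add $c$ to $J$ and replace $R$ by $R\setminus Z_c$. At the end:

- $2|J|+|R|\le q$;
- every color outside $R$ lies in some $Z_c$ with $c\in J$;
- $Z_c\cap R=\{c\}$ for all $c\in R$.

Put $F=\bigcup_cF_c$ and
$$P(\varphi)=\det\bigl(P_c(\varphi,b)\bigr)_{c,b\in R}\cdot\prod_{c\in J}\mu_c(\varphi),$$
where an empty determinant is $1$. At $\varphi^*$ the matrix is the identity, so $P(\varphi^*)=1$.

Suppose $\varphi$ extends over $F$, with $v$ receiving color $b$. Then $P_c(\varphi,b)=0$ for all $c$. If $b\in R$, column $b$ of the matrix is zero. Otherwise $b\in Z_c$ for some $c\in J$. Then $P_c(\varphi,b)\ne P_c(\varphi^*,b)$, so $\mu_c(\varphi)=0$. In both cases $P(\varphi)=0$, so $(F,P)$ is a certificate.

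To bound the degree, subtract one column of the matrix from all the others. By (1), the other columns now have entries of degree at most $D$. Therefore
$$\deg P\le(|R|D+1)+2D|J|\le qD+1=D_h+1.$$
The arity is at most $\sum_c|S_c|\le2D_h$, and $|F|\le q^h$. ∎

## 3. The kernels

### Proof of Theorem 2(a)

Apply Lemmas 5 and 6 with $Y=X$. There are constants $A$ and $b$ such that every bad map $X\to[q]$ has a certificate of degree at most $d$ and arity at most $A$, with $|F|\le b$. For $\mathcal C_t$ we take $A=d+1$.

Enumerate all valid pairs $(F,P)$ within these three bounds. There are polynomially many candidates. Each involves at most $A+2b$ vertices, so its validity and its monomial expansion can be computed by brute force.

By Gaussian elimination, select pairs $(F_1,P_1),\dots,(F_N,P_N)$ whose functions form a basis of the span of all the enumerated functions. Then
$$N\le\sum_{i\le d}\binom ki(q-1)^i=O(k^d).$$
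Let $G'$ consist of $G[X]$ together with the edges of $F_1\cup\dots\cup F_N$ and their ends. We claim that the following are equivalent:

1. $G$ is $q$-colorable.
2. $G'$ is $q$-colorable.
3. $G[X]$ has a proper $q$-coloring $\varphi$ with $P_1(\varphi)=\dots=P_N(\varphi)=0$.

The first statement implies the second because $G'\subseteq G$. The second implies the third by validity. Given the third, every enumerated function vanishes at $\varphi$. So $\varphi$ has no certificate within the bounds, and hence is not bad. As it is proper on $G[X]$, it extends to a proper coloring of $G$.

Output $(G',X)$. The class $\mathcal G$ is closed under subgraphs, so this is a legal instance. Since $d\ge2$, it has $O(k^2+bN)=O(k^d)$ vertices and edges, and therefore $O(k^d\log k)$ bits. ∎

### Gadgets

A *palette* is a $q$-clique. After renaming colors, we may assume that its $i$th vertex has color $i$. We can then impose a list of allowed colors on any other vertex by joining it to suitable palette vertices. Gadgets of the following kind are standard (compare [7]).

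**Lemma 7.** Let $v_1,\dots,v_r$, with $r\le3$, be vertices of a graph with a palette, and let $R\subseteq[q]^r$. One can add $O(1)$ vertices and edges so that a proper coloring $\varphi$ of the old graph extends to the new graph if and only if $(\varphi(v_1),\dots,\varphi(v_r))\in R$.

*Proof.* It suffices to forbid a single tuple $(a_1,\dots,a_r)$. For each $i$, choose a sequence of colors $c_0=a_i,c_1,\dots,c_n=i$ in which any three consecutive colors are distinct. We can take $n=2$ if $a_i\ne i$, and $n=3$ otherwise. Attach a path $v_i,o_1,\dots,o_n$, and give $o_j$ the list $\{c_{j-1},c_j\}$.

If $\varphi(v_i)=a_i$, the path has exactly one coloring, and its end has color $i$. Otherwise we can give $o_j$ the color $c_{j-1}$ for all $j<n$. The end may then take either of its two colors, one of which is $i$.

Join the $r$ ends to a new vertex with list $[r]$. If $\varphi(v_i)=a_i$ for all $i$, this vertex cannot be colored. If $\varphi(v_i)\ne a_i$ for some $i$, give the new vertex color $i$, give the $i$th end its other color, and give the $j$th end color $j$ for each $j\ne i$. ∎

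### Proof of Theorem 2(b)

We encode statement 3 above with few vertices. Let $r=\lceil(d+1)/2\rceil\le d$. Start with $G[X]$ and a disjoint palette.

For every partial map $\sigma$ from $X$ to $[q]$ defined on at most $r$ vertices, add two vertices $p_\sigma$ and $p'_\sigma$. Force their colors to be $(1,1)$ if the coloring of $X$ extends $\sigma$, and $(2,3)$ otherwise. By Lemma 7, this takes $O(1)$ vertices and edges per map, for the following reasons:

- The color of $p_\emptyset$ is the constant $1$.
- If $\sigma$ extends $\sigma^-$ by one vertex $v$, the color of $p_\sigma$ is a function of the colors of $p_{\sigma^-}$ and $v$.
- The color of $p'_\sigma$ is a function of the color of $p_\sigma$.

Each $P_i$ has arity at most $d+1$. So the equation $P_i(\varphi)=0$ says that $\varphi$ extends none of $O(1)$ given partial maps, each defined on at most $d+1\le2r$ vertices. Write each such map as $\sigma\cup\tau$, with $\sigma$ and $\tau$ defined on at most $r$ vertices each, and add the edge $p_\sigma p'_\tau$. This edge is monochromatic exactly when the coloring of $X$ extends $\sigma\cup\tau$.

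The resulting graph is $q$-colorable if and only if statement 3 holds. It has $O(k^r)$ vertices and $O(k^2+k^r+N)=O(k^d)$ edges, and hence $O(k^d\log k)$ bits. Output it with its whole vertex set as the modulator. ∎

## 4. A collision lemma

Let $L\subseteq\{0,1\}^*$. For tuples $\mathbf x=(x_1,\dots,x_T)$ and $\mathbf y=(y_1,\dots,y_T)$ of $s$-bit strings and a set $B\subseteq[T]^2$, let $\Phi(\mathbf x,\mathbf y,B)$ be the statement
$$\text{there is }(i,j)\in B\text{ with }x_i\in L\text{ and }y_j\in L .$$

**Lemma 8.** Let $T=T(s)$ be polynomially bounded. Suppose that, for all large $s$, a deterministic polynomial-time algorithm $K$ maps every such triple $(\mathbf x,\mathbf y,B)$ to a string of fewer than $T^2$ bits. Suppose also that triples with the same image agree on the truth value of $\Phi$. Then $L\in\mathsf{coNP/poly}$.

*Proof.* Fix a large $s$ and let $\delta=1/T^2$. A *test* is a nondeterministic circuit on $s$-bit inputs that accepts no member of $L$.

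**Claim.** For every nonempty $U\subseteq\{0,1\}^s\setminus L$, some test of size $\mathrm{poly}(s)$ accepts at least a $\delta/4$ fraction of $U$. The polynomial does not depend on $U$.

The claim implies the lemma. Start with $U=\{0,1\}^s\setminus L$ and repeatedly remove the strings accepted by the test from the claim. After at most $4s/\delta$ rounds nothing remains. The disjunction of the tests used is a polynomial-size nondeterministic circuit for $\{0,1\}^s\setminus L$.

We now prove the claim. There are $2^{T^2}$ sets $B$, and fewer possible outputs. So for all $\mathbf x,\mathbf y$, some pair $(i,j)$ has the following property:
$$\text{there are }B,B'\text{ with }(i,j)\in B\setminus B'\text{ and }K(\mathbf x,\mathbf y,B)=K(\mathbf x,\mathbf y,B').\tag{3}$$

Choose the $2T$ strings independently and uniformly from $U$. Some fixed pair $(i,j)$ satisfies (3) with probability at least $\delta$. By averaging, we can fix all strings other than $x_i$ and $y_j$ to members of $U$ so that this probability remains at least $\delta$.

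For arbitrary $x,y\in\{0,1\}^s$, let $R(x,y)$ say that (3) holds with these fixed strings and with $x_i=x$, $y_j=y$. The relation $R$ has three properties.

(i) It has a nondeterministic circuit of size $\mathrm{poly}(s)$, which guesses $B,B'$ and runs $K$ twice.

(ii) $\Pr_{x,y\in U}[R(x,y)]\ge\delta$.

(iii) If $x,y\in L$, then $R(x,y)$ is false. Indeed, all the fixed strings lie outside $L$, so $\Phi(\mathbf x,\mathbf y,B)$ then holds exactly when $(i,j)\in B$. This rules out (3).

For $y\in\{0,1\}^s$, let $\rho(y)=\Pr_{x\in U}[R(x,y)]$.

*Case 1: some $y^*\in L\cap\{0,1\}^s$ has $\rho(y^*)\ge\delta/4$.* Accept $x$ if $R(x,y^*)$ holds. By (i) and (iii) this is a test of polynomial size, and it accepts a $\rho(y^*)$ fraction of $U$.

*Case 2: $\rho(y)<\delta/4$ for all $y\in L\cap\{0,1\}^s$.* By Hoeffding's inequality and a union bound over the $2^s$ strings $y$, there are $x^{(1)},\dots,x^{(M)}\in U$, with $M=O(s/\delta^2)$, such that
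$$\Bigl|\tfrac1M\bigl|\{e:R(x^{(e)},y)\}\bigr|-\rho(y)\Bigr|<\delta/8\qquad\text{for all }y\in\{0,1\}^s.$$
Accept $y$ if $R(x^{(e)},y)$ holds for at least $3\delta M/8$ indices $e$. A polynomial-size nondeterministic circuit can check this by guessing the indices and their witnesses.

This circuit accepts no $y\in L$, and it accepts every $y$ with $\rho(y)\ge\delta/2$. By (ii), the mean of $\rho$ over $U$ is at least $\delta$, so at least a $\delta/2$ fraction of $U$ has $\rho(y)\ge\delta/2$. ∎

## 5. The lower bounds

### 5.1 Reading a large table with few variables

For $g\ge1$, a *$g$-system* consists of Boolean variables, clauses with at most three literals, and *guarded equalities*
$$(u_1\wedge\dots\wedge u_g)\ \to\ (z=w),$$
where $u_1,\dots,u_g,z,w$ are variables. Its *weight* is the number of variables plus the number of clauses. Guarded equalities do not count toward the weight. A Boolean gate of fan-in at most two can be simulated with weight $O(1)$.

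**Lemma 9.** Fix $g\ge1$. Let $\ell\ge1$ and $m=2^\ell$, and let $f:\{0,1\}^a\to\{0,1\}$ with $2^a\le m^{g+1}\ell$. From the table of $f$ one can construct, in time $\mathrm{poly}(m)$, a $g$-system of weight $O(m)$ with $a$ input variables and one output variable. Every assignment $\alpha$ to the inputs extends to a solution, and in every such solution the output equals $f(\alpha)$.

*Proof.* Let $\lambda$ be the largest power of two not exceeding $\ell$. Then $a\le(g+1)\ell+\log\lambda$. By adding inputs fixed to $0$, we may assume equality. Write the input as $(i_1,\dots,i_g,j,\beta)$, with $i_1,\dots,i_g,j\in\{0,1\}^\ell$ and $\beta\in[\lambda]$.

Using gates, compute the indicators
$$u_{e,I}=[i_e=I],\qquad v_J=[j=J],\qquad b_\gamma=[\beta=\gamma]$$
for all $e\in[g]$, $I,J\in\{0,1\}^\ell$ and $\gamma\in[\lambda]$. This takes $O(m)$ gates, because the indicator of each prefix is obtained by one gate from that of the next shorter prefix.

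For every $p\in\{0,1\}^\lambda$, also compute
$$w_p=\bigvee_{\gamma:\,p_\gamma=1}b_\gamma=p_\beta .$$
With one gate per prefix of $p$, this takes $O(2^\lambda)=O(m)$ gates in total.

Introduce $m$ further variables $z_J$, for $J\in\{0,1\}^\ell$. For all $I_1,\dots,I_g,J\in\{0,1\}^\ell$, add the guarded equality
$$(u_{1,I_1}\wedge\dots\wedge u_{g,I_g})\to(z_J=w_p),\qquad\text{where }p=\bigl(f(I_1,\dots,I_g,J,\gamma)\bigr)_{\gamma\in[\lambda]}.$$
The guards are all true only for $(I_1,\dots,I_g)=(i_1,\dots,i_g)$. So these constraints say exactly that $z_J=f(i_1,\dots,i_g,J,\beta)$ for every $J$. The output is $\bigvee_J(v_J\wedge z_J)$, which takes $O(m)$ more gates. ∎

### 5.2 Trees express guarded equalities

For a tree $H$ of maximum degree at most $q$, define
$$g(H)=\sum_{v\in V(H)}\bigl(q-\max(\deg v,2)\bigr).$$
We attach pendant vertices, called *terminals*, to $H$ and permit one or two colors at each. Similar restrictions are used in [4] to define OR relations.

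**Lemma 10.** One can attach the following terminals to $H$:

- $g(H)$ *guards*, each with two permitted colors, called *on* and *off*;
- two terminals $z,w$, which have the same two permitted colors;
- some *constant* terminals, each with one permitted color.

This can be done so that a permitted coloring of the terminals fails to extend to a proper coloring of $H$ if and only if all guards are on and $z,w$ have different colors.

*Proof.* Root $H$ at a vertex of degree at most one, and properly color its edges with colors from $[q]$. For each vertex $v$ and each color $c$ absent from the edges at $v$, attach to $v$ a terminal with *nominal color* $c$.

Define a color $b_v$ for each vertex. If $v$ has a child, let $b_v$ be the color of an edge to a child. If $v$ has no child, it has at least $q-1\ge2$ terminals. Select one of them and let $b_v$ be its nominal color.

At one childless vertex $v$, let $z$ be the selected terminal and let $w$ be another terminal at $v$. Permit both of their nominal colors at both of them. At every other childless vertex, make the selected terminal constant, with its nominal color. All remaining terminals are guards. For a guard at a vertex $v$, the on color is its nominal color and the off color is $b_v$.

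If $H$ is a single vertex, there are $q-2$ guards. Otherwise the root has $q-1$ guards, the leaf carrying $z,w$ has $q-3$, and every other vertex $v$ has $q-\max(\deg v,2)$. In both cases the total is $g(H)$.

Fix a permitted coloring of the terminals. Let $H_v$ be the subtree rooted at $v$, and let $A(v)$ be the set of colors that $v$ takes in proper extensions to $H_v$. Call $v$ *active* if all guards attached to $H_v$ are on and, if $z,w$ are attached to $H_v$, their colors differ. We prove the following from the leaves upward.

- For a non-root vertex $v$: if $v$ is active, then $A(v)$ consists exactly of the color of its parent edge. Otherwise $|A(v)|\ge2$.
- For the root $v$: $A(v)$ is empty if and only if $v$ is active.

By the statement for the children, a color is excluded from $A(v)$ exactly when it is the color of a terminal at $v$ or of an edge to an active child. The terminals and children of $v$ number $q-1$ in total, or $q$ if $v$ is the root. If $v$ is active, they exclude distinct colors: all but the color of the parent edge, or all colors at the root.

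If $v$ is not active, at least one of the following holds:

- Some child is not active, and so excludes no color.
- The terminals $z,w$ are attached to $v$ and have the same color.
- Neither of these holds, and some guard at $v$ is off. Its color $b_v$ is then already excluded by a child, by a constant terminal, or by one of $z,w$.

So at most $q-2$ colors are excluded, or at most $q-1$ at the root. This completes the induction. The statement for the root is the lemma. ∎

**Lemma 11.** Let $\mathcal G$ be $\mathcal C_t$ or $\mathcal D_h$, and let $g=d(\mathcal G)-1$. A $g$-system of weight $W$ can be transformed in polynomial time into an instance $(G,X)$ of $\mathrm{Col}_q(\mathcal G)$ such that $|X|=O(W)$, $G-X$ is a forest, and $G$ is $q$-colorable if and only if the system is satisfiable.

*Proof.* We first find a tree $H\in\mathcal G$ of maximum degree at most $q$ with $g(H)=g$. For $\mathcal C_t$, take the path on $t$ vertices.

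For $\mathcal D_h$, let $H_1$ be a single vertex. Obtain $H_{i+1}$ from $q$ copies of $H_i$ by joining a new vertex to one vertex of degree at most one in each copy. The new vertex contributes $0$ to $g(H_{i+1})$, and all other contributions are unchanged. So $H_h\in\mathcal D_h$ and $g(H_h)=q^{h-1}(q-2)$.

Now build $X$ using Lemma 7. It contains the following, together with the vertices of all the gadgets used:

- a palette;
- for each variable, a vertex restricted to the colors $1$ (true) and $2$ (false);
- a gadget enforcing each clause;
- for each variable $u$ and each ordered pair $(a,b)$ of distinct colors, a vertex $u^{a,b}$ forced to have color $a$ if $u$ is true and color $b$ otherwise.

Thus $|X|=O(W)$.

For each guarded equality $(u_1\wedge\dots\wedge u_g)\to(z=w)$, add a fresh copy of $H$ outside $X$, and identify its terminals from Lemma 10 with vertices of $X$. The $e$th guard, with on color $a$ and off color $b$, becomes $u_e^{a,b}$. The two special terminals, with permitted colors $a',b'$, become $z^{a',b'}$ and $w^{a',b'}$. The constant terminals become palette vertices. By Lemma 10, a proper coloring of $G[X]$ extends to this copy exactly when the guarded equality holds. ∎

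### 5.3 Proof of Theorem 3

Fix an NP-complete language $L\subseteq\{0,1\}^*$. Let $V_s$ be a circuit of fan-in two, constructible in time $\mathrm{poly}(s)$, such that an $s$-bit string $x$ is in $L$ if and only if $V_s(x,\omega)=1$ for some witness $\omega$.

Let $\ell$ be the least positive multiple of $4$ such that $m=2^\ell\ge\max(s^4,|V_s|)$. Let $T$ be the largest power of two with $T^2\le m^d\ell$. Then $m$ and $T$ are polynomially bounded in $s$, and
$$T^2>m^d\ell/4.\tag{4}$$

Given $(\mathbf x,\mathbf y,B)$, we construct a $(d-1)$-system as follows.

1. Take $2\log T$ free variables, encoding a pair $(i,j)\in[T]^2$.
2. Use Lemma 9 to compute $[(i,j)\in B]$, and require the result to be $1$. Since $T^2\le m^d\ell$, this has weight $O(m)$.
3. For each $e\in[s]$, compute the $e$th bit of $x_i$ from $i$, and the $e$th bit of $y_j$ from $j$. Each of these $2s$ tables has $T\le(\sqrt m)^d\sqrt\ell\le(\sqrt m)^d(\ell/2)$ entries. So Lemma 9 applies with $\ell/2$ in place of $\ell$. The total weight is $O(s\sqrt m)=O(m)$.
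4. Feed the two computed strings into two copies of $V_s$ with free witness variables, and require both to accept. This has weight $O(m)$.

The system is satisfiable if and only if $\Phi(\mathbf x,\mathbf y,B)$ holds. Apply Lemma 11 and pad the modulator with isolated vertices. We obtain, in polynomial time, an equivalent instance of $\mathrm{Col}_q(\mathcal G)$ with parameter exactly $k=Cm$, where $C$ is a constant integer.

Set $c=1/(8C^d)$, and suppose there is a compression of size at most $c\,k^d\log k$ for all large $k$. For large $s$ we have $\log k\le2\ell$. By (4), the compressed instance then has length at most
$$c\,C^dm^d\cdot2\ell=m^d\ell/4<T^2.$$
So the construction followed by the compression satisfies the hypothesis of Lemma 8. Hence $L\in\mathsf{coNP/poly}$, and therefore $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. ∎

### 5.4 Proof of Theorem 4

Take $L$, $\ell$ and $m$ as in Section 5.3, and let $T=m^{r/2}$. Keep steps 1 and 4.

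For step 2, split the $r\ell$ bits of $(i,j)$ into $r$ blocks of $\ell$ bits. Compute the $m$ indicators of each block with $O(m)$ gates, as in Lemma 9. Exclude each pair outside $B$ by one clause consisting of $r$ negated indicators.

For step 3, use Lemma 9 with $g=r-2$ and with $3\ell/4$ in place of $\ell$. This is allowed because $m^{r/2}\le m^{3(r-1)/4}$ for $r\ge3$. The total weight is $O(sm^{3/4})=O(m)$. Replace each guarded equality by two clauses with at most $r$ literals.

After padding, we have an $r$-SAT instance with $n=Cm$ variables, for a constant $C$, that is satisfiable if and only if $\Phi(\mathbf x,\mathbf y,B)$ holds. For large $s$, a compression of size $o(n^r)$ maps it to fewer than $m^r=T^2$ bits. Lemma 8 completes the proof. ∎

## 6. What remains open

The bit-size and the number of edges are now determined up to constant factors, but the number of vertices is not. By writing out an adjacency matrix, Theorem 3 excludes kernels for $\mathrm{Col}_q(\mathcal C_2)$ with $o(k^{q-3/2}\sqrt{\log k})$ vertices, while Theorem 1 gives $O(k^{q-1})$. Also, our lower bounds are proved for deterministic compressions, and we leave the randomized case open.
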